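# Sharp finite-blocklength bounds for simultaneous public, private and quantum communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salek, Anshu, Hsieh, Jain and Fonollosa bounded the one-shot region for sending a public and a private message over a quantum channel. We give inner and outer bounds that match at every pair of error parameters. For $n$ independent channels of input dimension $d$, we then show that a code of fidelity $F$ exceeds the von Neumann entropy region by at most $O(\ln d\,\sqrt{n\ln(1/F)}+\ln(1/F))$. This order is optimal. We also show that the entropy region is attained at the same blocklength, up to convex hull and $O(\sqrt{n\ln n})$. Exponential strong converses follow for the whole public–private, classical–quantum and classical–quantum–entanglement regions of every finite-dimensional channel.

## 1. Setting

Spaces are finite-dimensional and logarithms are natural. For a vector $\phi$, we write $\phi_S$ for the marginal of $|\phi\rangle\langle\phi|$ on $S$.

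Let $\mathcal N:A\to BE$ be a channel, with $B$ going to Bob and $E$ to Eve. A **code** consists of input states $\rho_A^{ml}$, for $m\le M$ and $l\le L$, and a POVM $\{\Lambda_{ml}\}$ on $B$. As in [1], it is an **$(\varepsilon,\varepsilon')$-code** if its average decoding error is at most $\varepsilon$ and, for every $m$, some state $\sigma_m$ satisfies
$$\frac1L\sum_l\tfrac12\|\rho_E^{ml}-\sigma_m\|_1\le\varepsilon' .$$

Put $\omega_{ml}=\operatorname{Tr}_B[\Lambda_{ml}\rho^{ml}_{BE}]$. The **fidelity** of the code is
$$F=\max_{\{\sigma_m\}}\frac1{ML}\sum_{m,l}\|\sqrt{\omega_{ml}}\sqrt{\sigma_m}\|_1^2 .$$
For $L=1$ this is the success probability. For $M=1$ it is at least the secret-key fidelity of [10].

For states $\rho,\sigma$ and $0\le\omega\le\rho$, the Powers–Størmer inequality gives
$$\|\sqrt\omega\sqrt\sigma\|_1\ge\operatorname{Tr}\omega-\operatorname{Tr}(\omega-\sigma)_+\ge\operatorname{Tr}\omega-\tfrac12\|\rho-\sigma\|_1 .$$
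Averaging shows that every $(\varepsilon,\varepsilon')$-code has
$$\sqrt F\ge1-\varepsilon-\varepsilon'.\tag{1}$$

For a finite **ensemble** $\{p(x,y),\rho_A^{xy}\}$ sent through $\mathcal N$, let
$$I_1=I(X;B),\qquad I_2=I(Y;B|X)-I(Y;E|X).$$
Let $\mathcal S(\mathcal N)$ be the set of real pairs $(r,R)$ with $r\le I_1$ and $R\le I_2$ for some ensemble. Let $\mathcal S_\infty$ be the closure of $\bigcup_n\frac1n\mathcal S(\mathcal N^{\otimes n})$. The capacity region for vanishing errors is $\mathcal C=\mathcal S_\infty\cap\mathbb R_{\ge0}^2$ [1, Section VI].

## 2. Best previous results

**One-shot regions.** The inner bound of [1] uses smoothing parameters close to $\varepsilon$ and $\sqrt{\varepsilon'}$. It produces codes with errors
$$(3\varepsilon+2\sqrt\varepsilon+\sqrt{\varepsilon'},\ \ 2\varepsilon+2\sqrt\varepsilon+\sqrt{\varepsilon'}).$$
The outer bound for $(\varepsilon,\varepsilon')$-codes uses smoothing parameters $\varepsilon$, $\sqrt\varepsilon$ and $\sqrt{2\varepsilon'}$.

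Wakakuwa and Nakata [4] bound the one-shot classical–quantum–entanglement region, also with polynomial losses in the errors. These results recover $\mathcal C$ and the regions of Devetak–Shor [2] and Hsieh–Wilde [3] as the errors vanish. For a private message alone, see [5, 6].

**Strong converses.** Kondra et al. [7] proved the strong converse for the quantum capacity of degradable channels. Exponential strong converses for arbitrary channels followed:

- Cheng and Tomamichel [8] treated the classical and quantum capacities.
- Beigi and Tomamichel [9] treated the classical, quantum and private capacities.
- Cheng, Hirche and Tomamichel [10] treated general wiretap channels.

Each of these theorems concerns a single rate. The papers [8, 10] also give regularized formulas for the exponents.

The quantitative estimates carry logarithmic losses. The code conversion of [9] loses order $\sqrt n\ln n$ at fixed errors, and [8] passes through entropy continuity bounds with modulus $\delta\ln(1/\delta)$. Corrections of order $\sqrt n$ are known for special channels; see [11, 12] for recent results. I know of no such bound for general channels, and no general strong converse for the trade-off regions.

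## 3. New results

### Arbitrary channels

Call $(a,b,c)$ **$(\varepsilon,\varepsilon')$-admissible** if there are an ensemble, operators $0\le T_{xy}\le1$ on $B$, and states $\tau_{xy},\sigma_x$ on $E$ such that
$$\mathbb E\operatorname{Tr}T_{xy}\rho_B^{xy}\ge1-\varepsilon,\qquad \mathbb E\operatorname{Tr}T_{xy}\rho_B\le e^{-a},\qquad \mathbb E\operatorname{Tr}T_{xy}\rho_B^{x}\le e^{-b},$$
$$\tau_{xy}\le e^c\sigma_x,\qquad \sum_yp(y|x)\tfrac12\|\rho_E^{xy}-\tau_{xy}\|_1\le\varepsilon'\quad\text{for all }x.$$
Here $\mathbb E$ is the average over $p(x,y)$. Necessarily $c\ge0$.

Let $\mathcal R^{\varepsilon,\varepsilon'}$ be the set of $(r,R)\in\mathbb R_{\ge0}^2$ with
$$r+R\le a-c,\qquad R\le b-c$$
for some admissible triple.

**Theorem 1.** Every $(\varepsilon,\varepsilon')$-code has $(\ln M,\ln L)\in\mathcal R^{\varepsilon,\varepsilon'}$. Conversely, let $(r,R)\in\mathcal R^{\varepsilon,\varepsilon'}$, $\delta\in(0,1)$ and $\kappa=\ln(64/\delta^5)$. Then there is an $(\varepsilon+3\delta,\varepsilon'+2\delta)$-code with $\ln M\ge r-\kappa$ and $\ln L\ge R-\kappa$.

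Thus a single region replaces both bounds of [1], with an arbitrarily small loss in the errors.

### Product channels

Now let $\mathcal N=\mathcal N_1\otimes\dots\otimes\mathcal N_n$, where $\mathcal N_i:A_i\to B_iE_i$ and $\dim A_i\le d$. The factors may differ, and inputs may be entangled across them. Put
$$D=\max\{2,\ln d\},\qquad \Delta(\lambda)=5D\sqrt{n\lambda}+\lambda .$$

**Theorem 2 (main theorem).** Let $\delta\in(0,1)$.

**(a) Converse.** For every code of fidelity $e^{-\lambda}$ there is an ensemble with
$$\ln M\le I_1+2\Delta(\lambda),\qquad\ln L\le I_2+2\Delta(\lambda).$$

**(b) Amplification.** For every such code there is a $(\delta,\delta)$-code for the same channel with
$$\ln M'\ge\ln M-5\Delta(\mu),\qquad \ln L'\ge\ln L-5\Delta(\mu),\qquad \mu=\lambda+\ln(50/\delta^2).$$

**(c) Achievability.** Let $k\ge1$ be an integer with $\dim B,\dim E\le e^k$, and put $\nu=\ln(50(k+1)^{10}/\delta^2)$. For every ensemble, some convex combination of the pairs $(\ln M,\ln L)$ of $(\delta,\delta)$-codes is coordinatewise at least
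$$(I_1-6\Delta(\nu),\ I_2-6\Delta(\nu)).$$

In particular, take $n$ uses of a fixed channel, and fix $\varepsilon,\varepsilon'>0$ with $\varepsilon+\varepsilon'<1$. For every $w\in[0,1]$,
$$-O(\sqrt{n\ln n})\ \le\sup_{(\varepsilon,\varepsilon')\text{-codes}}[w\ln M+(1-w)\ln L]-\sup_{\text{ensembles}}[wI_1+(1-w)I_2]\ \le\ O(\sqrt n).$$
Both suprema are taken at the same blocklength $n$.

Next consider classical and quantum messages. Alice has one of $e^r$ equiprobable messages, and a system maximally entangled with a reference $Q$ of dimension $e^q$. She shares with Bob a maximally entangled state of rank $e^u$. The fidelity $F$ is the probability that Bob's classical output is correct and his quantum output passes the projective test for the target maximally entangled state with $Q$.

**Theorem 3.** For such a code over a product channel, put $\lambda=\ln(4/F)$ and $\Delta'=3\Delta(\lambda)$. There is an ensemble $\{p(x),\varphi^x_{GA}\}$ of pure states whose output satisfies
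$$r+2q\le I(XG;B)+\Delta',$$
$$q-u\le I(G\rangle BX)+\Delta',$$
$$r+q-u\le I(X;B)+I(G\rangle BX)+\Delta'.$$
If $u=0$, then also $r\le I(X;B)+\Delta'$.

Without $\Delta'$, these inequalities define the regions of [3] and, for $u=0$, of [2], after regularization. At fixed rates outside those closed regions, $\Delta'$ must grow linearly in $n$. Hence $F$ decays exponentially.

**Corollary 4.** Consider $n$ uses of a channel with input dimension $d$.

1. If $\gamma>0$ and $(r-\gamma,R-\gamma)\notin\mathcal S_\infty$, then for every $n$, every code with $\ln M\ge nr$ and $\ln L\ge nR$ has
$$F\le\exp\big(-n\min\{1,\gamma^2/(121D^2)\}\big).$$
2. If $(r,R)\in\mathcal C$ and $0<\gamma\le D$, then for large $n$ the rates $(r-\gamma,R-\gamma)$ per use are achieved with both errors at most $\exp(-n\gamma^2/(1600D^2))$.
3. For fixed $\varepsilon,\varepsilon'\in(0,1)$, the asymptotic capacity region of $(\varepsilon,\varepsilon')$-codes is $\mathcal C$ if $\varepsilon+\varepsilon'<1$. If $\varepsilon+\varepsilon'>1$, it is $\{r,R\ge0:r+R\le C_B\}$, where $C_B$ is the classical capacity of the channel to Bob.

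Section 8 shows that the losses in Theorem 2(a,b) and both quadratic exponents are optimal up to universal constants. The $\sqrt n$ bounds improve the estimates recalled above even when only one rate is nonzero.

**Limits.** The entropy regions remain multi-letter. I do not determine the coefficient of $\sqrt n$, or treat the line $\varepsilon+\varepsilon'=1$.

**Credit for methods.** Pulling a test back through the decoder, projecting onto the Stinespring image, and approximating that projector in low degree are ideas of [9], which builds on [7]. The main new tool is Lemma 6, which bounds the entropies of the projected vector directly. Its use of complex interpolation is in the spirit of [15]. Lemma 7 is a variant of the degree–weight trade-off for OR [13]. The successive pinching in Section 6 follows [16]. Classically, the logarithmic loss of the blowing-up method was removed by different means in [14].

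## 4. Proof of Theorem 1

**Outer bound.** Take $(x,y)=(m,l)$ uniform, $T_{ml}=\Lambda_{ml}$ and $\tau_{ml}=\sigma_m$. Then $(\ln ML,\ln L,0)$ is admissible.

**Inner bound.** Put $M=\lceil e^{r-\kappa}\rceil$ and $L=\lceil e^{R-\kappa}\rceil$. Put $K=\lceil e^c/\delta^3\rceil$ if $L\ge2$, and $K=1$ otherwise. Then
$$(M-1)LK\,e^{-a}\le\delta^2/8,\qquad (LK-1)e^{-b}\le\delta^2/8 .\tag{2}$$
For $L\ge2$, this follows from $M\le2e^r$, $L\le2e^{R-\kappa}$ and $K\le2e^c/\delta^3$. For $L=1$, it follows from $M-1\le e^{a-\kappa}$.

Draw $x_m$ independently from $p(x)$. Then draw $y_{mlj}$, for $j\le K$, independently from $p(\cdot|x_m)$. To send $(m,l)$, Alice picks $j$ uniformly and sends $\rho_A^{x_my_{mlj}}$. Bob uses the square-root measurement of the operators $T_{x_my_{mlj}}$.

The Hayashi–Nagaoka inequality [17] states that, for $0\le S\le1$ and $T\ge0$,
$$1-(S+T)^{-1/2}S(S+T)^{-1/2}\le(1+\delta)(1-S)+(2+\delta+\delta^{-1})T.$$
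On average, a competing index contributes at most $e^{-b}$ if it has the same $m$, and at most $e^{-a}$ otherwise. By (2), the expected error is at most
$$(1+\delta)\varepsilon+(4/\delta)(\delta^2/4)\le\varepsilon+2\delta.$$

If $L=1$ there is no leakage. Otherwise put $\bar\tau_x=\sum_yp(y|x)\tau_{xy}$. The leakage for $m$, measured against $\bar\tau_{x_m}$, is at most $U_m+W_m$, where
$$U_m=\frac1{LK}\sum_{l,j}\tfrac12\|\rho_E^{x_my_{mlj}}-\tau_{x_my_{mlj}}\|_1,\qquad W_m=\frac1L\sum_l\tfrac12\Big\|\frac1K\sum_j\tau_{x_my_{mlj}}-\bar\tau_{x_m}\Big\|_1 .$$

Given $x_m=x$, the variable $U_m$ has mean at most $\varepsilon'$ and variance at most $1/(4K)$. For operators $Z$ on the support of $\sigma_x$, Hölder's inequality gives $\|Z\|_1\le\|\sigma_x^{-1/4}Z\sigma_x^{-1/4}\|_2$. Also $\|\sigma_x^{-1/4}\tau_{xy}\sigma_x^{-1/4}\|_2^2\le e^c$. Independence therefore gives $\mathbb EW_m^2\le e^c/(4K)$.

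Call $m$ bad if $U_m+W_m>\varepsilon'+2\delta$. By Chebyshev's inequality this has probability at most $\delta/2$. For each bad $m$, let Alice send a fixed state instead, which leaks nothing. Now every $m$ meets the secrecy condition, and the expected error is at most $\varepsilon+3\delta$. Some codebook attains this bound. ∎

## 5. Projecting onto the image of a product channel

Fix Stinespring isometries $V_i:A_i\to O_i=B_iE_iE_i'$. Put
$$\Pi_i=V_iV_i^\dagger,\qquad \Pi_J=\prod_{i\in J}\Pi_i,\qquad \Pi=\Pi_{\{1,\dots,n\}}.$$
Vectors live on $O=O_1\cdots O_n$ together with arbitrary *reference* registers. A unit vector fixed by $\Pi$ is the purified output of a valid channel input. A *subsystem* is any collection of reference registers and registers $B_i,E_i,E_i'$.

We use three standard facts.

- **(F1)** If $W$ is a contraction acting outside $S$, then $(W\phi)_S\le\phi_S$.
- **(F2)** If $\phi=\sum_jc_j\phi_j$, then $|\phi\rangle\langle\phi|\le(\sum_j|c_j|)\sum_j|c_j|\,|\phi_j\rangle\langle\phi_j|$.
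- **(F3)** If $\omega_{GS}\ge0$, then $\omega_{GS}\le(\dim G)\,1_G\otimes\omega_S$. The factor $\dim G$ can be dropped when $G$ is classical.

An *elementary projector* is an operator $|v\rangle\langle v|\otimes1$, where $v$ is a unit vector of $O_J=\bigotimes_{i\in J}O_i$ for some $J$. Each $\Pi_J$ is a sum of at most $d^{|J|}$ elementary projectors.

**Lemma 5.** Let $P$ be elementary. Let $G$ consist of reference registers, and let $S$ be a subsystem disjoint from $G$. There are a channel $\sigma\mapsto\sigma^P$ on $S$ and a positive unital linear map $T\mapsto T^P$ on $B$ such that, for all $\phi$,
$$\phi_{GS}\le1_G\otimes\sigma\ \Longrightarrow\ (P\phi)_{GS}\le1_G\otimes\sigma^P,$$
$$|\phi\rangle\langle\phi|\le T\otimes1\ \Longrightarrow\ |P\phi\rangle\langle P\phi|\le T^P\otimes1 .$$

*Proof.* Let $S_J$ be the part of $S$ in $O_J$. By (F1), $(P\phi)_{GS}\le v_{S_J}\otimes\operatorname{Tr}_{S_J}\phi_{GS}$. So take $\sigma^P=v_{S_J}\otimes\operatorname{Tr}_{S_J}\sigma$.

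For the second claim, take $T^P=1_{B_J}\otimes\operatorname{Tr}_{B_J}[v_{B_J}T]$. Then $P(T\otimes1)P\le T^P\otimes1$. ∎

The next two lemmas use the polynomial
$$\Theta(z)=\prod_{i=1}^n\big(z+(1-z)\Pi_i\big)=\sum_Jz^{n-|J|}(1-z)^{|J|}\Pi_J .\tag{3}$$
It satisfies $\Theta(0)=\Pi$ and is unitary for $|z|=1$.

For $t\in(0,1)$, *the arc* means $\{e^{i\theta}:|\theta|<\pi t\}$. Let $w_t$ be the analytic function on the unit disc whose real part is the Poisson integral of the arc's indicator, normalized by $w_t(0)=t$. Then $0\le\operatorname{Re}w_t\le1$. Away from the two endpoints of the arc, $w_t$ extends continuously to the circle. Its real part is $1$ on the arc and $0$ off it.

**Lemma 6 (entropy stability).** Suppose $\|\phi\|\le1$ and $\|\Pi\phi\|^2\ge e^{-\lambda}$, and put $\psi=\Pi\phi/\|\Pi\phi\|$. Let $G,S$ be as in Lemma 5. If $\phi_{GS}\le e^{-h}1_G\otimes\sigma$ for a state $\sigma$ and a real $h$, then
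$$H(G|S)_\psi\ge h-\Delta(\lambda).$$

The vector $\psi$ does not depend on $G$ or $S$. This is what lets us control several rates at once.

*Proof.* Let $S'$ be the complement of $GS$. With powers taken on supports, define
$$\ell_w(\chi)=\langle\psi|\,\psi_{S'}^{w/2}\otimes\psi_S^{-w/2}\,|\chi\rangle .$$
This is entire in $w$ and bounded on vertical strips.

*Step 1.* We claim that, if $\|\chi\|\le1$ and $\chi_{GS}\le N^2\,1_G\otimes\tau$ for a state $\tau$ and some $N>0$, then
$$|\ell_w(\chi)|\le N^{\operatorname{Re}w}\qquad(0\le\operatorname{Re}w\le1).\tag{4}$$
For $\operatorname{Re}w=0$, this holds for every $\chi$ of norm at most one. For $\operatorname{Re}w=1$, put
$$\xi=\big(\psi_{S'}^{(\bar w-1)/2}\otimes\psi_S^{-\bar w/2}\big)\psi,\qquad\chi'=N^{-1}\tau^{-1/2}\chi .$$
Then $\xi_S\le1$ and $\chi'_{GS}\le1$. The Schmidt decomposition gives $\chi'_{S'}\le1$. Since $\tau$ and $\psi_{S'}$ act on different systems,
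$$|\ell_w(\chi)|=N\,|\langle\tau^{1/2}\xi\,|\,\psi_{S'}^{1/2}\chi'\rangle|\le N\sqrt{\operatorname{Tr}[\tau\xi_S]\operatorname{Tr}[\psi_{S'}\chi'_{S'}]}\le N.$$
The three-lines theorem gives (4).

*Step 2.* By Lemma 5 and (F2), for each $J$ there is a state $\sigma_J$ with
$$(\Pi_J\phi)_{GS}\le d^{2|J|}e^{-h}\,1_G\otimes\sigma_J.\tag{5}$$
Put $s=2/D\le1$, so that $d^s\le e^2$. For $\operatorname{Re}w=s$ and $z=e^{i\theta}$, equations (3)–(5) give
$$|\ell_w(\Theta(z)\phi)|\le(1+d^s|1-z|)^ne^{-sh/2}\le\exp(e^2n|\theta|-sh/2).\tag{6}$$

*Step 3.* The function $g(z)=\ell_{sw_t(z)}(\Theta(z)\phi)$ is bounded and analytic on the disc. On the arc it obeys (6). Off the arc, $|g|\le1$, because $\Theta$ is unitary there. Subharmonicity of $\ln|g|$ gives
$$\ln|g(0)|\le\frac1{2\pi}\int_{-\pi t}^{\pi t}\Big(e^2n|\theta|-\frac{sh}2\Big)d\theta=\frac{\pi e^2nt^2-sth}2 .$$
On the other hand, Jensen's inequality and $H(S')_\psi=H(GS)_\psi$ give
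$$g(0)=\|\Pi\phi\|\,\ell_{st}(\psi)\ge e^{-\lambda/2}\exp\big(-\tfrac{st}2H(G|S)_\psi\big).$$
Hence, for all $t\in(0,1)$,
$$H(G|S)_\psi\ge h-\frac D2\Big(\frac\lambda t+\pi e^2nt\Big).$$

If $0<\lambda<\pi e^2n$, take $t=\sqrt{\lambda/(\pi e^2n)}$ and use $e\sqrt\pi<5$. If $\lambda=0$, let $t\to0$.

If $\lambda\ge\pi e^2n$, use (5) with $J=\{1,\dots,n\}$. Conditional entropy is at least conditional min-entropy, so $H(G|S)_\psi\ge h-\lambda-2n\ln d\ge h-\Delta(\lambda)$. ∎

**Lemma 7.** For $\mu>0$ there is a combination $\widetilde\Pi=\sum_jc_jP_j$ of elementary projectors with
$$\|\widetilde\Pi-\Pi\|\le e^{-\mu},\qquad \sum_j|c_j|\le e^{6D\sqrt{n\mu}}.$$

*Proof.* Put $t=\sqrt{\mu/(e\pi n)}$ and $k=\mu/t+e\pi nt$. Then $k=2\sqrt{e\pi n\mu}\le6\sqrt{n\mu}$. If $t\ge1$, then $k\ge n$ and $\widetilde\Pi=\Pi$ works.

Otherwise let $g(z)=\exp(\mu w_t(z)/t-\mu)$. This function is bounded and analytic, with $g(0)=1$. Its modulus is $e^{\mu/t-\mu}$ on the arc and $e^{-\mu}$ off it. The mean value property gives
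$$\Pi=\frac1{2\pi}\int_{-\pi}^{\pi}g(e^{i\theta})\Theta(e^{i\theta})\,d\theta .$$
Define $\widetilde\Pi$ by integrating only over the arc and keeping only the terms of (3) with $|J|\le k$. On the arc,
$$\sum_J|1-z|^{|J|}e^{|J|}\le e^{e\pi nt}.\tag{7}$$
So the terms dropped from $\Theta$ have total norm at most $e^{e\pi nt-k}=e^{-\mu/t}$. Thus
$$\|\widetilde\Pi-\Pi\|\le(1-t)e^{-\mu}+te^{-\mu}=e^{-\mu}.$$

Finally, expand each retained $\Pi_J$ into at most $d^{|J|}\le e^{|J|}e^{(D-1)k}$ elementary projectors. By (7), $\sum_j|c_j|\le e^{\mu/t}e^{e\pi nt}e^{(D-1)k}=e^{Dk}$. ∎

## 6. Proof of Theorem 2

### Part (a)

Let the states $\sigma_m$ attain the fidelity. Let $\psi_{ml}\in Z\otimes O$ be purified outputs, with a reference $Z$ of sufficiently large dimension. The vector $\Lambda_{ml}^{1/2}\psi_{ml}$ has $E$-marginal $\omega_{ml}$. By Uhlmann's theorem there are unit vectors $\chi_{ml}$ with $E$-marginal $\sigma_m$ and
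$$\langle\psi_{ml}|\Lambda_{ml}^{1/2}|\chi_{ml}\rangle=\|\sqrt{\omega_{ml}}\sqrt{\sigma_m}\|_1.$$
Put $\phi_{ml}=\Lambda_{ml}^{1/2}\chi_{ml}$. By (F1) and $\Pi\psi_{ml}=\psi_{ml}$,
$$|\phi_{ml}\rangle\langle\phi_{ml}|\le\Lambda_{ml}\otimes1,\qquad(\phi_{ml})_E\le\sigma_m,\qquad\frac1{ML}\sum_{m,l}\|\Pi\phi_{ml}\|^2\ge e^{-\lambda}.\tag{8}$$

Define
$$\phi=(ML)^{-1/2}\sum_{m,l}|ml\rangle_{XY}|ml\rangle_{X'Y'}\,\phi_{ml},\qquad \psi=\Pi\phi/\|\Pi\phi\|.$$
Then $\|\phi\|\le1$ and $\|\Pi\phi\|^2\ge e^{-\lambda}$. The state $\psi_{XYBE}$ is the output of an ensemble with $p(m)\le e^\lambda/M$. All entropies below refer to $\psi$. In particular,
$$H(X)\ge\ln M-\lambda .\tag{9}$$

By (8), $\phi_{YXE}\le L^{-1}1_Y\otimes M^{-1}\sum_m|m\rangle\langle m|\otimes\sigma_m$. Lemma 6 gives
$$H(Y|XE)\ge\ln L-\Delta(\lambda).\tag{10}$$

Next write $\phi=W\chi$, where
$$\chi=(ML)^{-1/2}\sum_{m,l}|ml\rangle_{XY}|ml\rangle_{X'Y'}|ml\rangle_{B'}\,\chi_{ml},\qquad W=\sum_{m,l}\Lambda_{ml}^{1/2}\otimes\langle ml|_{B'}.$$
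Here $WW^\dagger=1$. Let $S=X'Y'ZEE'$. The state $\chi_{XYS}$ is classical on $XY$, so (F1) and (F3) give $\phi_{XYS}\le1_{XY}\otimes\chi_S$. Lemma 6 and the purity of $\psi$ yield
$$H(X|B)+H(Y|XB)=H(XY|B)=-H(XY|S)\le\Delta(\lambda).\tag{11}$$

Both terms on the left of (11) are nonnegative. Since
$$I_1=H(X)-H(X|B),\qquad I_2=H(Y|XE)-H(Y|XB),$$
equations (9)–(11) prove (a). ∎

### From weak overlap to good codes

A **seed** with parameters $r,b\ge0$, $c\in\mathbb R$ and $f>0$ consists of:

- a finite distribution $p(x,y)$;
- vectors $\phi_{xy}\in Z\otimes O$ of norm at most one;
- operators $T_{xy}\ge0$ on $B$ and states $\sigma_x$ on $E$.

These must satisfy
$$|\phi_{xy}\rangle\langle\phi_{xy}|\le T_{xy}\otimes1,\qquad(\phi_{xy})_E\le e^c\sigma_x,\qquad\mathbb E\|\Pi\phi_{xy}\|^2\ge f,$$
$$\sum_{x,y}p(x,y)T_{xy}\le e^{-r-b}\,1,\qquad\sum_yp(y|x)T_{xy}\le e^{-b}\,1\quad\text{for all }x .\tag{12}$$

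**Lemma 8.** Given a seed and $\delta\in(0,1)$, put $\mu=\ln(50/(f\delta^2))$. There is a $(\delta,\delta)$-code with
$$\ln M\ge r-5\Delta(\mu),\qquad \ln L\ge b-c-5\Delta(\mu).$$

*Proof.* Put $\eta=\delta/5$, so that $e^{-\mu}=f\eta^2/2$.

Call $(x,y)$ good if $\|\Pi\phi_{xy}\|^2\ge f/2$. Good pairs have probability at least $f/2$. Keep only those good pairs for which $\Pr[\text{good}\mid x]\ge f/4$. The kept pairs have probability at least $f/4$. Conditioning on them gives a distribution $p'$ with
$$p'(x,y)\le4p(x,y)/f,\qquad p'(y|x)\le4p(y|x)/f.$$

Take $\widetilde\Pi$ from Lemma 7 with accuracy $e^{-\mu/2}$. Then $\Gamma:=\sum_j|c_j|\le e^{6D\sqrt{n\mu/2}}$. For a kept pair,
$$\|\widetilde\Pi\phi_{xy}-\Pi\phi_{xy}\|\le\eta\|\Pi\phi_{xy}\|,\qquad\text{so}\qquad\|\widetilde\Pi\phi_{xy}\|^2\ge f/4.$$
Let $\psi_{xy}$ and $g_{xy}$ be the normalizations of $\Pi\phi_{xy}$ and $\widetilde\Pi\phi_{xy}$. They are within trace distance $\eta$, and $\psi_{xy}$ is a valid channel output.

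Put $\Omega=4\Gamma^2/f$. By (F2) and Lemma 5,
$$|g_{xy}\rangle\langle g_{xy}|\le\Omega\,T'_{xy}\otimes1,\qquad(g_{xy})_E\le\Omega e^c\sigma'_x,$$
where $T'_{xy}=\Gamma^{-1}\sum_j|c_j|T_{xy}^{P_j}$ and $\sigma'_x=\Gamma^{-1}\sum_j|c_j|\sigma_x^{P_j}$. The map $T\mapsto T'$ is positive, unital and independent of $(x,y)$. So the $T'_{xy}$ satisfy (12).

Let $\widetilde T_{xy}$ be the spectral projector of $T'_{xy}$ for $[\eta/\Omega,\infty)$. Then
$$\widetilde T_{xy}\le(\Omega/\eta)T'_{xy},\qquad \|(1-\widetilde T_{xy})g_{xy}\|^2\le\eta .$$
Hence this test accepts $\psi_{xy}$ with probability at least $1-2\eta$.

Use the ensemble with distribution $p'$ and outputs $\psi_{xy}$, the tests $\widetilde T_{xy}$, and $\tau_{xy}=(g_{xy})_E$. With $\kappa'=\ln(4\Omega/(f\eta))$, the triple
$$(r+b-\kappa',\ \ b-\kappa',\ \ c+\ln\Omega)$$
is $(2\eta,\eta)$-admissible.

Suppose $R:=b-c-\kappa'-\ln\Omega\ge0$. Then $(r,R)\in\mathcal R^{2\eta,\eta}$. Theorem 1, with $\eta$ in place of $\delta$, gives a $(5\eta,3\eta)$-code. Since $\mu\ge\ln50$, the loss in each coordinate is at most
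$$\kappa'+\ln\Omega+\ln(64/\eta^5)=4\ln\Gamma+3\mu+9\ln2\le17D\sqrt{n\mu}+5\mu\le5\Delta(\mu).$$

If $R<0$, the claim about $L$ is vacuous. Merging $Y$ into $X$ shows that $(r+b-\kappa',0,0)$ is admissible. Apply Theorem 1 to $(r-\kappa',0)$ if $r\ge\kappa'$, and take $M=L=1$ otherwise. ∎

### Part (b)

By (8), the code gives a seed with uniform $p$, $T_{ml}=\Lambda_{ml}$, $r=\ln M$, $b=\ln L$, $c=0$ and $f=e^{-\lambda}$. Apply Lemma 8. ∎

### Part (c)

For a state $\omega$ on $B$ or $E$, obtain $\widehat\omega$ by rounding each eigenvalue, including zero, up to the set $\{1,e^{-1},\dots,e^{-k}\}$. Then
$$\omega\le\widehat\omega,\qquad e^{-k}1\le\widehat\omega\le e\,\omega+e^{-k}1,\qquad\operatorname{Tr}\widehat\omega\le4.\tag{13}$$
Consequently,
$$H(\omega)-\ln4\le-\operatorname{Tr}\omega\ln\widehat\omega\le H(\omega).\tag{14}$$

Let $\mathcal P_\alpha$ denote pinching onto the eigenspaces of $\alpha$. Define
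$$\alpha=\widehat{\rho_B},\qquad\alpha_x=\widehat{\mathcal P_\alpha\rho_B^x},\qquad\alpha_{xy}=\widehat{\mathcal P_{\alpha_x}\mathcal P_\alpha\rho_B^{xy}},$$
$$\beta_x=\widehat{\rho_E^x},\qquad\beta_{xy}=\widehat{\mathcal P_{\beta_x}\rho_E^{xy}} .$$
For fixed $(x,y)$ these five operators commute. By (13),
$$\sum_xp(x)\alpha_x\le4\alpha,\qquad\sum_yp(y|x)\alpha_{xy}\le4\alpha_x.\tag{15}$$

Fix $j\in\{0,\dots,k\}^5$, and assign the eigenvalues $e^{-j_1},\dots,e^{-j_5}$ to the five operators in the order listed. Let $P_x$, $P_{xy}$ and $Q_{xy}$ be the corresponding joint eigenprojectors of $(\alpha,\alpha_x)$, $(\alpha,\alpha_x,\alpha_{xy})$ and $(\beta_x,\beta_{xy})$. Then
$$\pi(j)=\sum_{x,y}p(x,y)\operatorname{Tr}[(P_{xy}\otimes Q_{xy})\rho_{BE}^{xy}]$$
is a probability distribution.

Compress the first inequality of (15) to the eigenspace $\{\alpha=e^{-j_1}\}$, and the second by $P_x$. Combining the results with $P_{xy}\le P_x\le1$ gives
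$$\sum_xp(x)P_x\le e^{-r_j}1,\qquad\sum_yp(y|x)P_{xy}\le e^{-b_j}P_x,$$
where $r_j=\max\{0,j_1-j_2-\ln4\}$ and $b_j=\max\{0,j_2-j_3-\ln4\}$. With $c_j=j_4-j_5+\ln4$, we also have
$$Q_{xy}\rho_E^{xy}Q_{xy}\le e^{-j_5}Q_{xy}\le e^{c_j}\beta_x/\operatorname{Tr}\beta_x.$$

Let $\psi_{xy}$ be the purified outputs, and put $\phi_{xy}=(P_{xy}\otimes Q_{xy})\psi_{xy}$. Then
$$\mathbb E\|\Pi\phi_{xy}\|^2\ge(\mathbb E\langle\psi_{xy}|\phi_{xy}\rangle)^2=\pi(j)^2.$$
So for $\pi(j)>0$, these vectors and $T_{xy}=P_{xy}$ form a seed with parameters $(r_j,b_j,c_j,\pi(j)^2)$. Lemma 8 gives a code for each such $j$. We average their rate pairs over $\pi$.

The entropy of $\pi$ is at most $5\ln(k+1)$, and $\Delta$ is concave and increasing. So the average loss in Lemma 8 is at most $5\Delta(\nu)$.

Each pinching above raises entropy by an amount between $0$ and $\ln(k+1)$. Each rounded operator is fixed by the pinchings in its definition. Thus (14) gives
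$$\mathbb E_\pi r_j\ge I(X;B)-2\ln4-\ln(k+1),$$
$$\mathbb E_\pi b_j\ge I(Y;B|X)-2\ln4-2\ln(k+1),$$
$$\mathbb E_\pi c_j\le I(Y;E|X)+2\ln4 .$$
Since $4\ln4+2\ln(k+1)\le\nu\le\Delta(\nu)$, part (c) follows. ∎

## 7. Proof of Theorem 3

Let $B_0$ be Bob's half of the shared entanglement. Put $G=QB_0$ and $M=e^r$. Let $\psi_m\in G\otimes Z\otimes O$ be the purified output for message $m$. It is fixed by $\Pi$, and its $G$-marginal is maximally mixed.

Dilate the decoder to an isometry $U=\sum_m|m\rangle_{\hat X}\otimes U_m$, where $U_m:BB_0\to\hat QB'$. Let $\Phi$ be the target projector on $Q\hat Q$, so that $F=M^{-1}\sum_m\|\Phi U_m\psi_m\|^2$. Define the unit vectors
$$\psi^0=M^{-1/2}\sum_m|mm\rangle_{XX'}\psi_m,\qquad\chi=(MF)^{-1/2}\sum_m|mmm\rangle_{XX'\hat X}\,\Phi U_m\psi_m .$$
Put $\phi^0=U^\dagger\chi$. Then $\|\phi^0\|\le1$ and $\langle\psi^0|\phi^0\rangle=\sqrt F$.

Let $S=X'ZEE'$. We have $\chi_{XQS}=e^{-q}1_Q\otimes\chi_{XS}$, and $\chi_{XS}$ is classical on $X$. By (F1) and both forms of (F3),
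$$\phi^0_{XGS}\le e^{u}\,1_{B_0}\otimes\phi^0_{XQS}\le e^{u-q}\,1_{XG}\otimes\chi_S.\tag{16}$$

We now flatten the marginal on $XG$, which has dimension $N=e^{r+q+u}$. Let $P$ be the spectral projector of $(\Pi\phi^0)_{XG}$ for $[0,4/(FN)]$. It is block diagonal in $X$ and commutes with $\Pi$.

The rank of $1-P$ is at most $FN/4$, and $\psi^0_{XG}=1/N$. Hence $\|(1-P)\psi^0\|\le\sqrt F/2$. Therefore $\phi=P\phi^0$ satisfies
$$\|\Pi\phi\|\ge|\langle\psi^0|\phi\rangle|\ge\sqrt F/2=e^{-\lambda/2}.$$
It also satisfies the final bound in (16).

Let $\psi=\Pi\phi/\|\Pi\phi\|$. The state $\psi_{XGB}$ is the output of an ensemble of states on $GA$, and $\psi_{XG}\le e^{2\lambda}/N$. This bound and Lemma 6 give
$$H(XG)\ge r+q+u-2\lambda,\qquad H(X)\ge r-2\lambda,$$
$$-H(XG|B)=H(XG|S)\ge q-u-\Delta(\lambda).$$
The three claims now follow from $H(X|B)\ge0$ and the identities
$$I(XG;B)=H(XG)-H(XG|B),$$
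$$I(G\rangle BX)=H(X|B)-H(XG|B),$$
$$I(X;B)+I(G\rangle BX)=H(X)-H(XG|B).$$

To make the inputs pure, measure $Z$ in a basis and append the outcome to $X$. By data processing, none of $I(XG;B)$, $I(X;B)$ and $I(G\rangle BX)$ decreases.

If $u=0$, then $I(G\rangle BX)\le\ln\dim G=q$. The third inequality then gives $r\le I(X;B)+\Delta'$. ∎

## 8. Consequences and optimality

### Proof of Corollary 4

1. Theorem 2(a) forces $2\Delta(\lambda)>n\gamma$. If $\lambda\le n$, then $2\Delta(\lambda)\le11D\sqrt{n\lambda}$, so $\lambda\ge n\gamma^2/(121D^2)$.

2. Start from codes with rates $(r-o(1),R-o(1))$ and vanishing errors. By (1), their fidelity tends to one. Apply Theorem 2(b) with the stated error. Then $\mu=n\gamma^2/(800D^2)+O(1)$. For large $n$, the loss is at most $27.5D\sqrt{n\mu}\le0.98\,n\gamma$.

3. If $\varepsilon+\varepsilon'<1$, combine (1) with Theorem 2(a).

   Now let $\varepsilon+\varepsilon'>1$. Regard $(m,l)$ as a single public message. Theorem 2(a) gives $\ln ML\le nC_B+O(\sqrt n)$.

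   For achievability, let $R>0$ and $r+R<C_B$. Take a classical code for the pairs $(m,l)$ with vanishing maximal error, and choose $\theta\in(1-\varepsilon,\varepsilon')$. Keep the codewords with $l\le\theta L$, and replace all others by one fixed input. The leakage is at most $\theta<\varepsilon'$. The error is at most $1-\theta+o(1)<\varepsilon$. ∎

### Optimality

Take the classical $d$-ary erasure channel with erasure probability $1/2$, $d\ge2$ and trivial $E$. For $n$ uses, every ensemble has $I_1\le\frac n2\ln d$.

Let $n$ be even, and let $N$ be the number of unerased symbols. For integers $0\le k\le n/8$, the binomial estimate [18, Proposition 7.3.2] states that
$$\Pr[N\ge n/2+k]=\Pr[N\le n/2-k]\ge p_k:=\tfrac1{15}e^{-16k^2/n}.$$

**Part (a).** Choose $M=d^{\,n/2+k-1}$ codewords uniformly at random, with $L=1$. Given $N\ge n/2+k$, a wrong codeword matches the output with probability at most $1/d\le1/2$. So some code has $F\ge p_k/2$.

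For $\sqrt n\le k\le n/8$, this code has $\lambda\le20k^2/n$. It exceeds the entropy bound by $(k-1)\ln d$, which is at least a universal constant times $\Delta(\lambda)$.

**Part (b).** Every code with $M\ge2d^{\,n/2-k}$ has error at least $p_k/2$. The code above with $k=0$ has constant fidelity. Bringing its error down to $\delta=p_k/3$ therefore costs at least $(k-2)\ln d$. For $\sqrt n\le k\le n/8$, this is of order $\Delta(\mu)$.

So the losses in Theorem 2(a,b) cannot be reduced by more than a universal factor in this range, for any $d$. Taking $k$ proportional to $n$ shows that the order $\gamma^2/D^2$ of both exponents in Corollary 4 is optimal. Since $E$ is trivial, the same examples apply to the private rate.

## References

1. F. Salek, A. Anshu, M.-H. Hsieh, R. Jain, J. R. Fonollosa, *One-shot capacity bounds on the simultaneous transmission of classical and quantum information*, arXiv:1809.07104.
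2. I. Devetak, P. W. Shor, *The capacity of a quantum channel for simultaneous transmission of classical and quantum information*, Commun. Math. Phys. 256 (2005).
3. M.-H. Hsieh, M. M. Wilde, *Entanglement-assisted communication of classical and quantum information*, IEEE Trans. Inf. Theory 56 (2010).
4. E. Wakakuwa, Y. Nakata, *One-shot triple-resource trade-off in quantum channel coding*, arXiv:2004.12593.
5. J. M. Renes, R. Renner, *Noisy channel coding via privacy amplification and information reconciliation*, IEEE Trans. Inf. Theory 57 (2011).
6. M. M. Wilde, *Convex splitting by binary quantum hypothesis testing*, arXiv:2611.25496.
7. T. V. Kondra, R. Brinster, H. Kampermann, D. Bruß, N. Wyderka, *Sharp quantum capacity thresholds: exponential strong converses for degradable and antidegradable channels*, arXiv:2608.01308.
8. H.-C. Cheng, M. Tomamichel, *No information transmission through quantum channels above capacity*, arXiv:2609.08998.
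9. S. Beigi, M. Tomamichel, *Strong converses for quantum channel capacities from blowing-up lemmata*, arXiv:2609.11771.
10. H.-C. Cheng, C. Hirche, M. Tomamichel, *The exact strong converse exponent for private communication over quantum channels*, arXiv:2609.38144.
11. M. M. Wilde, *Second-order asymptotics for the quantum and private capacities of the erasure channel*, arXiv:2611.32395.
12. Z. Song, K. Fang, *Second-order classical capacity of several classes of quantum channels*, arXiv:2612.05246.
13. X. Huang, E. Viola, *Approximate degree-weight and indistinguishability*, ECCC TR19-085.
14. J. Liu, R. van Handel, S. Verdú, *Second-order converses via reverse hypercontractivity*, Math. Stat. Learn. 2 (2019).
15. S. Beigi, *Sandwiched Rényi divergence satisfies data processing inequality*, J. Math. Phys. 54 (2013).
16. A. Anshu, M. Hayashi, N. A. Warsi, *Secure communication over fully quantum Gel'fand–Pinsker wiretap channel*, IEEE Trans. Inf. Theory 66 (2020).
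17. M. Hayashi, H. Nagaoka, *General formulas for capacity of classical-quantum channels*, IEEE Trans. Inf. Theory 49 (2003).
18. J. Matoušek, J. Vondrák, *The Probabilistic Method*, lecture notes, Charles University.
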